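\documentclass[12pt]{article}
\usepackage{amsmath}
\begin{document}

\begin{center}
{\Large An Upper Limit on Nuclear Spin-Lattice Relaxation}\\[2mm]
{\Large Induced by Flux Lines in Type-II Superconductors}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip .2in
\noindent
Thermally moving flux lines (FL) relax nuclear spins at a rate $T_1^{-1}$ which has so far been calculated approximately, one vortex state at a time. We derive an upper limit on this rate which holds to all orders in the FL displacements, includes the nonlocal London interaction, and applies equally to the lattice, liquid and glass states. In a clean sample, or with arbitrary columnar pinning,
$T_1^{-1}\le(2\pi\gamma_nk_BT/\ell\phi_0\lambda)\,\Phi\,\tan(\pi/4+|\theta|/2)$.
Here $\ell$ is the line tension in units of $(\phi_0/4\pi\lambda)^2$, $\theta$ is the Hall angle, and $\Phi\le1$ is an explicit decreasing function of the field. The magnitude of the drag does not enter. Point pinning adds a term which depends only on its energy density. An exact solution for independent FLs shows that the constant is optimal. For overdamped FLs at high frequencies, no interaction or columnar pinning can raise the rate above $4/\pi$ times that of free lines.

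\newpage

Nuclear spin-lattice relaxation (NSLR) is one of the few bulk probes of the dynamics of vortex matter. Vortex motion has been invoked to explain the large peak of $T_1^{-1}$ in an organic superconductor,\cite{desoto} as well as low-temperature rates in the cuprates.\cite{curro} Xing and Chang\cite{xc} calculated the rate for an undamped harmonic lattice in the one-fluxon approximation. Overdamped motion was studied by Bulaevskii et al.\cite{bulaevskii} for pancake vortices. Wortis, Berlinsky and Kallin\cite{wortis} treated an overdamped three-dimensional lattice in the one-phonon approximation, and found the mechanism too slow to matter in YBCO. Recently the noise of single lines, lattices and liquids has been worked out for spin-qubit sensors.\cite{cheng} Each of these theories assumes a particular vortex state and an approximation to its dynamics. They leave open whether melting, pinning or multi-fluxon processes could make the relaxation much faster.

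In this letter we show how fast it can be. We bound the static fluctuations of the transverse field in the fully interacting system, and then bound the fraction of them which can appear at the nuclear frequency. The result is Eq.~(19). We also sum all multi-fluxon processes for independent lines, which replaces the single-line formula of Ref.~\cite{xc} and tests the sharpness of the bounds. We work with directed, classical FLs in the London regime $H\ll H_{c2}$, with the field along the axis $\hat z$ of a uniaxial superconductor, and we set $k_B=1$.

Consider $N$ lines $\vec r_j(z)$ in a periodic box of area $A$, thickness $L$ and volume $V$, each line closing on itself. Their density is $n=N/A=B/\phi_0$. With a prime denoting $d/dz$, the density and tilt fields are\cite{strat}
\begin{equation}
\rho(\vec k)=\sum_j\int dz\,e^{-i\vec k_\perp\cdot\vec r_j-ik_zz},\qquad
\vec t(\vec k)=\sum_j\int dz\,\vec r_j^{\,\prime}\,e^{-i\vec k_\perp\cdot\vec r_j-ik_zz}. \tag{1}
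\end{equation}
We label by $\sigma=1,2$ the components along $\hat e_1=\hat k_\perp$ and $\hat e_2=\hat z\times\hat k_\perp$ (any two orthogonal directions if $k_\perp=0$). The transverse field is\cite{brandt}
\begin{equation}
B_\sigma(\vec k)=\frac{\phi_0F}{m_\sigma}\,t_\sigma(\vec k),\qquad
m_1=1+\lambda^2k^2,\quad m_2=1+\Gamma^2\lambda^2k_\perp^2+\lambda^2k_z^2, \tag{2}
\end{equation}
where $\lambda$ is the in-plane penetration depth and $\Gamma\ge1$ is the anisotropy ratio. The core cutoff $F(k_\perp)$ lies between 0 and 1 and vanishes at large $k_\perp$; its form will drop out. The energy is $H_0+H_p$, with $v_0=\phi_0^2/4\pi$ and
\begin{equation}
H_0=\int dz\Big[\frac{\epsilon}{2}\sum_j|\vec r_j^{\,\prime}|^2+U(\vec r_1,\dots,\vec r_N)\Big]
+\frac{v_0}{2V}\sum_{\vec k}F\Big[\frac{|\rho|^2+|t_1|^2}{m_1}+\frac{|t_2|^2}{m_2}\Big]. \tag{3}
\end{equation}
The local tension $\epsilon=\ell(\phi_0/4\pi\lambda)^2$ accounts for the core and for the scales removed by $F$. It defines a length $b=T/\epsilon$. The function $U$ is continuous and otherwise arbitrary. It may contain columnar pins of any strength and arrangement, twin planes parallel to the field, and additional forces between segments at equal height. Pinning which depends on $z$, such as point pinning, is placed in $H_p$. We assume that the range of values of $H_p$ does not exceed $V\Delta$. For example, $\Delta=n_pU_p$ for a density $n_p$ of pins, each of which can supply a binding energy of at most $U_p$. No average over the disorder will be taken.

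With $B_\pm=B_x\pm iB_y$, the spatially averaged rate of a nucleus with gyromagnetic ratio $\gamma_n$ and frequency $\omega_0$ is\cite{slichter}
\begin{equation}
\frac1{T_1}=\gamma_n^2K(\omega_0),\quad K(\omega)=\frac12\int_{-\infty}^{\infty}d\tau\,e^{i\omega\tau}C(\tau),\quad
C(\tau)=\overline{\langle B_+(\vec r,\tau)B_-(\vec r,0)\rangle}, \tag{4}
\end{equation}
where the bar denotes the average over $\vec r$. The lines obey the Langevin equation
\begin{equation}
\frac{\partial\vec r_j}{\partial\tau}=-\mu R_\theta\frac{\delta(H_0+H_p)}{\delta\vec r_j}+\vec\xi_j . \tag{5}
\end{equation}
Here $R_\theta$ is a rotation through the Hall angle, and the noise has strength $2T\mu\cos\theta$. The mobility may be nonlocal along the line, $\mu=\mu(q)\ge0$. The overdamped case is $\theta=0$, and undamped motion is the limit $|\theta|\to\pi/2$. For $\theta>0$ a bent line precesses in the same sense as the nucleus.

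We begin with the statics at $H_p=0$. Since the lines do not end, $k_\perp t_1+k_z\rho=0$. Putting $a_1=1+\lambda^2k_\perp^2$ and $a_2=1$, we therefore have
$(|\rho|^2+|t_1|^2)/m_1=|\rho|^2/a_1+|t_1|^2/a_1m_1$.
The first term on the right couples only segments at equal height, and we absorb it into $U$. The remaining nonlocal energy is
\begin{equation}
\frac1{2V}\sum_{\vec k\sigma}w_\sigma|t_\sigma|^2,\qquad
w_\sigma=\frac{v_0F}{a_\sigma m_\sigma}\equiv\frac{g_\sigma(k_\perp)}{\Omega_\sigma^2(k_\perp)+k_z^2},\quad g_\sigma\ge0 . \tag{6}
\end{equation}
For each pair $\pm\vec k_\perp$ we introduce the real modes $\vec e_\alpha(\vec r)=(2/A)^{1/2}\hat e_\sigma\cos\vec k_\perp\!\cdot\vec r$ and $(2/A)^{1/2}\hat e_\sigma\sin\vec k_\perp\!\cdot\vec r$ (the single mode $A^{-1/2}\hat e_\sigma$ at $k_\perp=0$). Their amplitudes are
$t_\alpha(q)=L^{-1/2}\int dz\,e^{-iqz}\sum_j\vec e_\alpha(\vec r_j)\cdot\vec r_j^{\,\prime}$,
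and the energy (6) equals $\frac12\sum_{\alpha q}g_\alpha|t_\alpha(q)|^2/(\Omega_\alpha^2+q^2)$.

The Boltzmann factor of this energy is the average of $\exp[i\sum_\alpha(g_\alpha/T)^{1/2}\int dz\,X_\alpha t_\alpha]$ over real Gaussian fields $X_\alpha(z)$ with propagators $(\Omega_\alpha^2+q^2)^{-1}$. By the Feynman-Kac-It\^o formula,\cite{simon} the partition function is then proportional to ${\rm Tr}\,e^{-L\hat H}$, where
\begin{equation}
\hat H=\frac b2\sum_j\Big[\vec p_j-\sum_\alpha\Big(\frac{g_\alpha}{T}\Big)^{1/2}X_\alpha\vec e_\alpha(\vec r_j)\Big]^2+\frac UT+\frac12\sum_\alpha(P_\alpha^2+\Omega_\alpha^2X_\alpha^2). \tag{7}
\end{equation}
This is a form of the mapping of FLs onto quantum particles coupled to a gauge field.\cite{nelson,feigelman} We need only the fact that $\hat H$ is self-adjoint.

Let $G(q)$ be the imaginary-time correlation function of one oscillator $X_\alpha$, and let $G_0=(\Omega_\alpha^2+q^2)^{-1}$. Doing the Gaussian integral over $X_\alpha$ first, we find
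\begin{equation}
G(q)=G_0-\frac{g_\alpha}{T}G_0^2\,\langle|t_\alpha(q)|^2\rangle . \tag{8}
\end{equation}
On the other hand, in terms of the eigenstates of $\hat H$, with energies $E_i$ and thermal weights $\pi_i$, we have $G(q)=\int dp(E)/(E^2+q^2)$. Here $dp$ assigns the nonnegative weight $|\langle i|X_\alpha|i'\rangle|^2(\pi_{i'}-\pi_i)(E_i-E_{i'})$ to $E=E_i-E_{i'}$. At $q=0$ degenerate states add a further nonnegative term. Since $[\hat H,X_\alpha]=-iP_\alpha$, two moments of $dp$ are known exactly:
\begin{equation}
\int dp=\langle[X_\alpha,[\hat H,X_\alpha]]\rangle=1,\qquad
\int E^2dp=\langle[P_\alpha,[\hat H,P_\alpha]]\rangle=\Omega_\alpha^2+\frac{g_\alpha n_\alpha}{\epsilon}, \tag{9}
\end{equation}
where $n_\alpha=\langle\sum_j|\vec e_\alpha(\vec r_j)|^2\rangle$. The function $1/(E^2+q^2)$ is convex in $E^2$, so Jensen's inequality gives $G\ge(G_0^{-1}+g_\alpha n_\alpha/\epsilon)^{-1}$. With Eq.~(8) this becomes
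\begin{equation}
\langle|t_\alpha(q)|^2\rangle\le\frac{T}{\epsilon/n_\alpha+g_\alpha G_0}. \tag{10}
\end{equation}
The values of $n_\alpha$ for a cosine mode and its sine partner add up to $2n$, and the right side is concave in $n_\alpha$. Moreover, the symmetry $z\to-z$ makes $\langle|t_\sigma|^2\rangle$ equal at $\pm\vec k_\perp$. Adding the two modes, we obtain
\begin{equation}
\frac1V\langle|t_\sigma(\vec k)|^2\rangle\le\frac{T}{\epsilon/n+w_\sigma(\vec k)} . \tag{11}
\end{equation}
Thus the tilt fluctuations obey an infrared bound\cite{fss} at every wave vector, density and temperature. For $\sigma=2$ it says that the tilt modulus is never less than its bare nonlocal value. At long wavelengths this is the known statement that the superfluid density of the bosons is at most $n$,\cite{tauber} and the renormalization at finite $\vec k$ has been studied perturbatively.\cite{benetatos}

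An additional oscillator may be coupled to any vector field, including one which acts on a single line, and its coupling then sent to zero. Hence Eq.~(11) also holds with $w_\sigma=0$, whether or not the nonlocal energy is present. In the same way, for each line and each Cartesian component,
\begin{equation}
\Big\langle\Big|\int dz\,x_j'\,e^{-i\vec k_\perp\cdot\vec r_j-iqz}\Big|^2\Big\rangle\le bL . \tag{12}
\end{equation}

We now insert Eq.~(11) into Eq.~(2). The result is largest for $F=1$. In the thermodynamic limit we find $\overline{\langle B_\perp^2\rangle}\le{\cal B}^2$, where
\begin{equation}
{\cal B}^2=4\pi T\sum_\sigma\int\frac{d^3k}{(2\pi)^3}\,a_\sigma\Big[\frac1{m_\sigma}-\frac1{m_\sigma+h/a_\sigma}\Big]=\frac{4\pi nT}{\ell\lambda}\,\Phi(h), \tag{13}
\end{equation}
and $h=nv_0/\epsilon=4\pi n\lambda^2/\ell$ is of order $B/H_{c1}$ in an isotropic sample. Integration over $k_z$, followed by the substitution $p=1+\lambda^2k_\perp^2$ in the $\sigma=1$ term, gives
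\begin{equation}
\Phi(h)=\frac{\sqrt{1+h}-1}{\Gamma^2h}+\frac1{2h}\int_1^\infty dp\,\sqrt p\,\Big(1-\frac{p}{\sqrt{p^2+h}}\Big). \tag{14}
\end{equation}
This function decreases from $\Phi(0)=(1+\Gamma^{-2})/2\le1$. Extending the integral down to $p=0$ shows that $\Phi\le\Gamma^{-2}h^{-1/2}+0.62\,h^{-1/4}$.

Point pinning destroys the mapping onto a $z$-independent $\hat H$, but it can be included by comparison. For $s>0$, let $H_s$ be obtained from $H_0$ by replacing $m_\sigma$ with $m_\sigma+sa_\sigma$ in Eq.~(6). This only raises the oscillator frequencies, so Eq.~(11) holds for $H_s$ with the modified $w_\sigma$. Since $a_\sigma\le m_\sigma$ and $F^2\le F$,
\begin{equation}
Q\equiv H_0-H_s=\frac1{2V}\sum_{\vec k\sigma}\frac{s\,v_0F|t_\sigma|^2}{m_\sigma(m_\sigma+sa_\sigma)}\ge\frac{s}{1+s}\int d^3r\,\frac{B_\perp^2}{8\pi}. \tag{15}
\end{equation}
Let $Z_s$ be the partition function of $H_s$. Applying Eq.~(11) to $\langle-\partial H_s/\partial s\rangle$, we have
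\[
T\frac{d\ln Z_s}{ds}\le\frac T2\sum_{\vec k\sigma}\frac{v_0F}{(m_\sigma+sa_\sigma)^2\epsilon/n+v_0F(m_\sigma+sa_\sigma)/a_\sigma}\le\frac{V{\cal B}^2}{8\pi},
\]
because each term is largest at $s=0$ and $F=1$. In the pinned system Jensen's inequality now gives
\[
\langle Q\rangle\le T\ln\langle e^{Q/T}\rangle\le V\Delta+T\ln(Z_s/Z_0)\le V\Delta+sV{\cal B}^2/8\pi .
\]
The middle step holds because removing $H_p$ from both partition functions changes their ratio by at most a factor $e^{V\Delta/T}$. By Eq.~(15), $\overline{\langle B_\perp^2\rangle}\le(1+s)({\cal B}^2+8\pi\Delta/s)$. Minimizing over $s$, we obtain
\begin{equation}
\overline{\langle B_\perp^2\rangle}\le\big({\cal B}+\sqrt{8\pi\Delta}\,\big)^2 . \tag{16}
\end{equation}

We turn next to the dynamics, with $|\theta|<\pi/2$. For functions of the FL configuration we write $(f,u)=\langle f^*u\rangle$ and $\nabla f=(T\mu)^{1/2}\delta f/\delta\vec r_j(z)$. The scalar product of two gradients includes the sum over $j$ and the integral over $z$. Under Eq.~(5) observables evolve with $e^{-{\cal L}\tau}$, and an integration by parts in the Gibbs distribution gives\cite{form}
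\begin{equation}
(f,{\cal L}u)=(R_\theta\nabla f,\nabla u). \tag{17}
\end{equation}
The spectral density of $f$ is $S_f(\omega)=2\,{\rm Re}(f,u)$, where $({\cal L}-i\omega)u=f$. For $\omega>0$ it obeys the two inequalities\cite{dechant}
\begin{equation}
S_f(\omega)\le\frac{1+\sin|\theta|}{\cos\theta}\,\frac{\|f\|^2}{\omega},\qquad
S_f(\omega)\le\frac{2\|\nabla f\|^2}{\omega^2\cos\theta}. \tag{18}
\end{equation}
To prove the first, put $\zeta=(u,{\cal L}u)/\|u\|^2=|\zeta|e^{i\varphi}$. The eigenvalues of $R_\theta$ are $e^{\pm i\theta}$, so $|\varphi|\le|\theta|$. From $(u,f)=(\zeta-i\omega)\|u\|^2$ and the Schwarz inequality we get $\|u\|\le\|f\|/|\zeta-i\omega|$. Consequently
\[
S_f=2\|u\|^2{\rm Re}\,\zeta\le\frac{2|\zeta|\cos\varphi\,\|f\|^2}{|\zeta|^2+\omega^2-2|\zeta|\omega\sin\varphi}\le\frac{\cos\varphi}{1-\sin\varphi}\,\frac{\|f\|^2}{\omega},
\]
and the last expression increases with $\varphi$. To prove the second, note that $S_f=2\,{\rm Re}(u,{\cal L}u)=2\cos\theta\,\|\nabla u\|^2$. The imaginary part of $\|f\|^2=(f,{\cal L}u)-i\omega(f,u)$ gives $\omega S_f/2\le\|\nabla f\|\,\|\nabla u\|$. Eliminating $\|\nabla u\|$ completes the proof.

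Taking $f=B_+(\vec r)$ in the first inequality, averaging over $\vec r$, and using Eq.~(16), we arrive at our main result:
\begin{equation}
\frac1{T_1}\le W_0\tan\Big(\frac\pi4+\frac{|\theta|}2\Big)\Big[\sqrt{\Phi(h)}+\sqrt{\frac{2\ell\lambda\Delta}{nT}}\,\Big]^2,\qquad
W_0=\frac{2\pi\gamma_n^2nT}{\ell\lambda\,\omega_0}. \tag{19}
\end{equation}
At the Larmor frequency $\omega_0=\gamma_nB$ the field cancels from the prefactor, and $W_0=2\pi\gamma_nT/\ell\phi_0\lambda$. The mobility, the columnar pinning and the state of the FLs have all disappeared. The first inequality of Eq.~(18) holds at each site separately, so a spread of local resonance frequencies is covered by using the lowest of them for $\omega_0$.

A stronger statement is possible when $\omega_0$ is large compared with the relaxation rate of a segment of length $\lambda$. Let $H_p=0$, and suppose that $\mu(q)\le\mu_0$, with a short-distance cutoff $d$ defined by $L^{-1}\sum_q\mu(q)=\mu_0/d$. Differentiation of Eq.~(1) gives
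\begin{equation}
\frac{\delta t_1}{\delta\vec r_j}=ik_z\hat e_1\,e^{-i\vec k_\perp\cdot\vec r_j-ik_zz},\qquad
\frac{\delta t_2}{\delta\vec r_j}=i\big(k_z\hat e_2+k_\perp\hat z\times\vec r_j^{\,\prime}\big)e^{-i\vec k_\perp\cdot\vec r_j-ik_zz}. \tag{20}
\end{equation}
By Parseval's theorem, the terms in $k_z$ have squared norm at most $T\mu_0NLk_z^2$. By Eq.~(12), the term in $k_\perp$ has squared norm at most $T\mu_0NLk_\perp^2\delta^2$, where $\delta=(2b/d)^{1/2}$. With $D=\epsilon\mu_0$ we thus have
$\|\nabla t_\sigma\|^2\le VnbD(|k_z|+\delta k_\perp)^2$, in addition to $\|t_\sigma\|^2\le Vnb$.

We apply Eq.~(18) to each Fourier component $B_+(\vec k)$, noting that $K$ is the sum of their spectral densities divided by $2V^2$. The cross terms between $B_1$ and $B_2$ cancel from both norms when $\vec k$ and $-\vec k$ are added. Since $m_\sigma\ge\lambda^2k^2$, it follows that
\[
\frac1{T_1}\le\frac{8\pi\lambda^3W_0}{\cos\theta}\int\frac{d^3k}{(2\pi)^3}\frac1{\lambda^4k^4}\min\Big\{1+\sin|\theta|,\ \frac{2D}{\omega_0}(|k_z|+\delta k_\perp)^2\Big\}.
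\]
The radial integral is $\int_0^\infty dk\,k^{-2}\min\{c_1,c_2k^2\}=2\sqrt{c_1c_2}$. The angular averages of $|k_z|/k$ and $k_\perp/k$ are $1/2$ and $\pi/4$. In terms of $\nu=\omega_0\lambda^2/D$ we then obtain
\begin{equation}
\frac1{T_1}\le\frac4\pi\,W_0\sqrt{\frac2\nu}\ \frac{1+\pi\delta/2}{\sqrt{1-\sin|\theta|}} . \tag{21}
\end{equation}

It is useful to compare these limits with a case that can be solved exactly. We take independent, unpinned lines in an isotropic sample ($\Gamma=F=1$), with the self-interaction represented by $\epsilon$ alone. Eqs.~(19) and (21) then apply with $\Phi=1$ and $\Delta=0$. The coordinate $\psi=x+iy$ of a line is a circular Gaussian field, whose modes relax at the complex rates $\kappa_q=\epsilon\mu(q)q^2e^{i\theta}$. Its correlations are determined by
\begin{equation}
Y(z,\tau)=2b\int\frac{dq}{2\pi}\,\frac{1-e^{-\kappa_q\tau}\cos qz}{q^2},\qquad\tau\ge0 . \tag{22}
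\end{equation}
For the relative displacement $\Psi=\psi(z,\tau)-\psi(0,0)$ we have
\[
\langle|\Psi|^2\rangle=2\,{\rm Re}\,Y,\quad
\langle\psi'(z,\tau)\Psi^*\rangle=\langle\Psi\psi'^*(0,0)\rangle=Y',\quad
\langle\psi'(z,\tau)\psi'^*(0,0)\rangle=Y'' .
\]
Different lines are uncorrelated and have zero mean transverse field. The Fourier transform of $m_1^{-2}$ is $J(R)=e^{-R/\lambda}/8\pi\lambda^3$, so that
$C(\tau)=B\phi_0\int dz\,\langle\psi'(z,\tau)\psi'^*(0,0)J(\sqrt{z^2+|\Psi|^2})\rangle$.
Wick's theorem now gives, to all orders in the displacements,\cite{frey}
\begin{equation}
C(\tau)=B\phi_0\int dz\Big[Y''{\cal J}+Y'^2\frac{\partial{\cal J}}{\partial y}\Big]_{y=2{\rm Re}Y},\qquad
{\cal J}(z,y)=\int_0^\infty dx\,e^{-x}J\big(\sqrt{z^2+xy}\big). \tag{23}
\end{equation}
Only relative displacements appear. The Debye-Waller factor in the single-line rate of Ref.~\cite{xc}, whose exponent grows with the sample thickness, is therefore removed by the multi-fluxon terms.

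The length $b$ is normally microscopic. To leading order in $b$, Eqs.~(4) and (23) yield\cite{limit}
\begin{equation}
\frac1{T_1}=W_0\,\frac\lambda\pi\int_{-\infty}^\infty\frac{dq}{1+\lambda^2q^2}\,{\rm Re}\frac{2\omega_0}{\kappa_q-i\omega_0}. \tag{24}
\end{equation}
For a local mobility the integral is elementary, and with $\chi=\pi/4+\theta/2$,
\begin{equation}
\frac1{T_1}=W_0\,\frac{2\sqrt\nu\,\sin\chi}{1+2\sqrt\nu\cos\chi+\nu}. \tag{25}
\end{equation}
As $\theta\to\pi/2$ the fraction becomes $2\sqrt\nu/(1+\nu)$. Up to normalization, this is the result of Ref.~\cite{xc} without its Debye-Waller factor. For the opposite sense of precession the undamped one-fluxon rate vanishes.

Three conclusions about the sharpness of our bounds follow. First, choose $\mu(q)=\omega_0/\epsilon(q^2+q_1^2)$ with $\theta\ge0$ and let $q_1\to0$. Eq.~(24) then tends to $W_0\tan\chi$, so neither the constant in Eq.~(19) nor its dependence on the Hall angle can be improved for the class of dynamics (5). Second, ordinary local drag already comes close. Eq.~(25) has its maximum $W_0\tan(\chi/2)$ at $\nu=1$, which for $\theta=0$ is $41\%$ of the limit. Third, for $\theta=0$ and $b\ll d\ll(D/\omega_0)^{1/2}\ll\lambda$, the free-line rate is $W_0\sqrt{2/\nu}$, and Eq.~(21) exceeds it only by the factor $4/\pi\approx1.27$. In this regime the largest rate attainable with any interaction and any columnar pinning, at given tension and mobility, is thus determined to within $28\%$.

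We now consider the size of the limit. For protons with $\lambda=2000$~\AA\ and $T=10$~K, we have $W_0\approx56\,\ell^{-1}\,{\rm s}^{-1}$. At $B=1$~T with $\ell=\Gamma=1$, we find $h\approx240$ and $\Phi\approx0.22$, so overdamped FLs without point pinning cannot produce a rate above about $12\,{\rm s}^{-1}$. At still higher fields the limit falls as $B^{-1/4}$. At fixed $\ell$ the temperature enters $W_0$ through $T/\lambda(T)$. With $\lambda=\lambda_0/\sqrt{1-(T/T_c)^4}$, it is largest at $T=0.76\,T_c$, where $W_0=0.62\,(2\pi\gamma_nT_c/\ell\phi_0\lambda_0)$. This restricts the height of any relaxation peak below $T_c$, including one associated with melting. The small $\ell$ of strongly anisotropic materials allows much larger rates.

The scope of these results should be kept in mind. Overhangs, vortex loops and decoupled pancakes lie outside Eq.~(3). We do not claim that the high-field behavior of $\Phi$ is optimal. The point-pinning term in Eq.~(19) is a worst case, and it dominates once the pinning energy of a segment of length $\lambda$ is large compared with $T/\ell$. Finally, Eq.~(19) gives no restriction at a single frequency for strictly undamped motion. Eq.~(16), however, is purely static, and $\int d\omega\,K(\omega)=\pi\overline{\langle B_\perp^2\rangle}$. For any classical equilibrium dynamics, including undamped or inertial motion, the average of $\gamma_n^2K$ over a frequency window of width $\omega_w$ is therefore at most $\pi\gamma_n^2({\cal B}+\sqrt{8\pi\Delta})^2/\omega_w$.

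In summary, we have bounded the NSLR rate due to interacting London FLs without assuming a vortex state and without expanding in the displacements. Two sum rules limit the fluctuating transverse field, and the Hall angle limits the part of it which is resonant with the nuclei. The exact rate of independent lines shows that the constant in the bound is optimal. Where the directed-line description applies, a measured rate above Eq.~(19) cannot be attributed to the magnetic field of thermally moving FLs, whatever their phase or viscosity.

\begin{thebibliography}{99}
\bibitem{strat} Integrals containing $\vec r_j^{\,\prime}$ are understood in the midpoint (Stratonovich) sense, for which the ordinary chain rule holds.
\bibitem{limit} As $b\to0$, $C(\tau)/b$ converges at each $\tau>0$ to $B\phi_0\int dz\,J(|z|)Y''/b$, and it is uniformly bounded by Eq.~(11). The spectrum averaged over any smooth frequency window therefore converges to the corresponding average of Eq.~(24). This is sufficient for the statements about optimality.
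\end{thebibliography}

\end{document}
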